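# Null space gradient flows and algorithms with inequality constraints: existence and convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The null space method of Feppon, Allaire and Dapogny is used in shape and topology optimization. It combines a projected gradient step with a Gauss–Newton step on the violated constraints. With inequality constraints its vector field is discontinuous, and both the existence of trajectories and the convergence of the flow and of the algorithm have remained open. We answer these questions for nonconvex problems in Hilbert spaces with a state-dependent metric, under linear independence of the constraints. Classical solutions can cease to exist, even for a linear program. Filippov trajectories exist for all time, and their cluster points are KKT points. The algorithm with small constant steps reaches a residual proportional to its tolerance, and it converges exactly under strict complementarity. If the tolerance is replaced by a one-step memory of the binding constraints, strict complementarity is not needed. The same Lyapunov function gives convergence with a constant step for the constrained gradient descent of Muehlebach and Jordan with nonconvex objectives. For analytic problems in finite dimensions, the exact convergence results give finite length and convergence to a single point.

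## 1. Introduction

Let $V$ be a real Hilbert space, and let $J:V\to\mathbb R$, $g:V\to\mathbb R^p$ and $h:V\to\mathbb R^q$ be differentiable and possibly nonconvex. We consider the problem

$$\min_{x\in V}J(x)\quad\text{subject to}\quad g(x)=0,\quad h(x)\le0.\tag{1.1}$$

Its Lagrangian is $L(x,z)=J(x)+\lambda\cdot g(x)+\mu\cdot h(x)$, where $z=(\lambda,\mu)$ and $\mu\ge0$. The symbol $\nabla$ denotes the gradient in $x$ for the inner product $\langle\cdot,\cdot\rangle$ of $V$. Search directions are computed in a variable metric $\|v\|_M^2=\langle v,M(x)v\rangle$, which acts as a preconditioner.

Gradient projection for (1.1) goes back to Rosen [16]. For equality constraints, Tanabe [21] studied its continuous limit, and Yamashita [22] added a term that restores feasibility. Schropp and Singer [18] analyzed the resulting flow. Closely related iterations are now called landing methods [1]. Schechtman et al. [17] proved that they find a $\delta$-KKT point in $O(\delta^{-2})$ steps. Goyens and Feppon [10] treated general metrics and line searches, and they give a history of the subject. These results concern equality constraints.

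Feppon, Allaire and Dapogny [8] extended Yamashita's flow to inequalities without slack variables. Their null space method works only with the constraints that are violated or nearly active, and it is the basis of the Null Space Optimizer [7]. The price is a discontinuous vector field. The decrease properties in [8] are proved on time intervals where a solution exists and the set of violated or active constraints is constant. Continuation across a change of this set is assumed. To our knowledge, there is no existence or convergence theorem for this flow, and no convergence theorem for the algorithm with inequality constraints.

The existing theory for inequalities mostly avoids this discontinuity. Methods that linearize every constraint have constant-step guarantees [6], and their iterates converge for tame data [3]. Shi and Wang [19] obtain complexity bounds for a tangential–normal decomposition with slack variables whose bounds hold at each iterate. The closest results are those of Muehlebach and Jordan [14, 15], whose methods also discard the satisfied constraints. Their constant-step theory for such methods assumes convexity. For nonconvex problems they treat continuous time, and a momentum method with diminishing steps.

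Our contributions are as follows.

1. The null space flow may have no classical solution, for an open set of initial points (Example 7.1). Filippov trajectories always exist, also in infinite dimensions, and all their cluster points are KKT points (Theorems 4.5 and 5.1).
2. The algorithm of [8] reaches a KKT residual proportional to its tolerance. Under strict complementarity it converges exactly with constant steps, identifies the active set, and avoids strict saddles from almost every start (Theorem 6.7 and Corollary 6.8).
3. A variant without any tolerance converges exactly without strict complementarity (Theorem 6.9). So does the corresponding variant of constrained gradient descent (Theorem 6.10). For convex inequality constraints these variants coincide with the unmodified methods, while $J$ and $g$ may be nonconvex.

Under a Łojasiewicz condition, exact convergence includes finite length and explicit rates. The complexity $O(\delta^{-2})$ that we obtain has the usual order. What is new is that it holds for these discontinuous methods.

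Section 2 defines the methods, and Section 3 states the assumptions and outlines the proof. Section 4 contains basic estimates and the existence theorem. Sections 5 and 6 treat the continuous and discrete levels. Section 7 gives counterexamples, and Section 8 concludes.

## 2. The flow and its discretizations

### 2.1. The null space flow

Write $t^\pm=\max\{\pm t,0\}$. The constraint violation and the nearly active sets are

$$u(x)=\max_{i,j}\{|g_i(x)|,\,h_j^+(x)\},\qquad I_\varepsilon(x)=\{j:h_j(x)\ge-\varepsilon\}.$$

A maximum over an empty set is zero. For $A\subset\{1,\dots,q\}$, let $Z_A$ be the cone of multipliers with $\mu\ge0$ and $\mu_j=0$ for $j\notin A$. The *null space direction* $\xi^A$ is defined by

$$z^A(x)=\operatorname*{argmin}_{z\in Z_A}\|\nabla L(x,z)\|_{M^{-1}},\qquad \xi^A(x)=M^{-1}\nabla L(x,z^A(x)).\tag{2.1}$$

The optimality conditions of (2.1) are

$$\langle\nabla g_i,\xi^A\rangle=0,\qquad\langle\nabla h_j,\xi^A\rangle\ge0\ \ (j\in A),\quad\text{with equality if }\mu^A_j>0.\tag{2.2}$$

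The *range space direction* $\eta^B(x)$ is the solution of least $M$-norm of

$$\langle\nabla g_i,\eta\rangle=g_i\ \ (1\le i\le p),\qquad\langle\nabla h_j,\eta\rangle=h_j\ \ (j\in B).\tag{2.3}$$

Given gains $\alpha_J,\alpha_C>0$, the flow of [8] is

$$x'=F_{I_0(x)}(x),\qquad F_A=-\alpha_J\xi^A-\alpha_C\eta^A.\tag{2.4}$$

Call $A$ *admissible* at $x$ if $\{j:h_j(x)>0\}\subset A\subset I_0(x)$. A *trajectory* is a locally absolutely continuous curve such that

$$x'(t)\in\operatorname{conv}\{F_A(x(t)):A\text{ admissible at }x(t)\}\quad\text{for a.e. }t.\tag{2.5}$$

In finite dimensions and under (H2) below, (2.5) is Filippov's regularization [9] of (2.4). Every classical solution, meaning an absolutely continuous curve that satisfies (2.4) almost everywhere, is a trajectory.

### 2.2. The discrete methods

Given $x_k$ and a working set $W_k\supset I_0(x_k)$, put

$$z_k=z^{W_k}(x_k),\quad\xi_k=\xi^{W_k}(x_k),\quad P_k=\{j:\mu_{k,j}>0\},\quad\eta_k=\eta^{P_k\cup I_0(x_k)}(x_k),$$

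and take the step

$$x_{k+1}=x_k-s_k\xi_k-\theta_k\eta_k.\tag{2.6}$$

A time step $\tau$ in (2.4) corresponds to $s_k=\alpha_J\tau$ and $\theta_k=\alpha_C\tau$. We study two choices of the working set.

- **Tolerance rule (T):** $W_k=I_\varepsilon(x_k)$. This is the rule of [8], with a constant tolerance. For $\varepsilon=0$ it gives the Euler scheme for (2.4).
- **Retention rule (R):** $W_k=I_0(x_k)\cup P_{k-1}$, with $P_{-1}=\emptyset$.

Rule (R) has no parameter. Retaining constraints to prevent zigzagging is a classical device in feasible direction methods [23].

## 3. Preliminaries for the analysis

### 3.1. Assumptions

Fix $\bar u>0$ and let $\mathcal X=\{x:u(x)\le\bar u\}$. All trajectories are curves in $\mathcal X$, and all initial points satisfy $u_0:=u(x_0)\le\bar u/2$. For $\mu\ge0$, the KKT residual is

$$\operatorname{res}(x,z)=\|\nabla L(x,z)\|+u(x)+\max_{j:\,\mu_j>0}|h_j(x)|.$$

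It vanishes exactly at KKT pairs. The following assumption holds throughout.

**Assumption 3.1.**

- **(H1)** $J$ is bounded on $\mathcal X$. Within distance one of $\mathcal X$, the gradients of $J,g,h$ are bounded and Lipschitz. On the same set, $M$ is Lipschitz and self-adjoint, with $m^{-1}\mathrm{Id}\preccurlyeq M\preccurlyeq m\,\mathrm{Id}$.
- **(H2)** There are $\varepsilon_0,\sigma>0$ such that, for all $x\in\mathcal X$ and all real coefficients,
$$\Big\|\sum_i\lambda_i\nabla g_i(x)+\sum_{j\in I_{\varepsilon_0}(x)}\mu_j\nabla h_j(x)\Big\|\ge\sigma|(\lambda,\mu)|.$$

Two further conditions are used only where stated.

- **(H3)** There is $\delta_0\in(0,\varepsilon_0]$ such that, for $x\in\mathcal X$, the bound $\operatorname{res}(x,z)\le\delta_0$ implies $\mu_j\ge\delta_0$ for all $j\in I_{\delta_0}(x)$.
- **(Ł)** At a KKT point $x^\star$, there are $\nu\in[\frac12,1)$ and $C_\star,r_\star>0$ such that $|L(x,z)-J(x^\star)|^\nu\le C_\star\operatorname{res}(x,z)$ whenever $\|x-x^\star\|+\operatorname{res}(x,z)\le r_\star$.

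**Remark 3.1.** Suppose that $\mathcal X$ is compact. Then (H2) follows from the hypothesis under which [8] defines the method, namely that the gradients of the equality, violated and active constraints are linearly independent at each point. By Lemma 4.1, (H3) is then equivalent to strict complementarity at all KKT points. Sufficient conditions for (Ł) are given in Lemma 4.2.

For the discrete methods we fix $\gamma\in(0,1]$ and $K>0$, and require

$$\gamma s\le s_k\le s,\qquad\gamma\theta\le\theta_k\le\theta,\qquad s\le K\theta,\qquad\theta\le\theta_0.\tag{3.1}$$

This covers small time steps with arbitrary fixed gains, the regime $s\ll\theta$, and a bounded number of step halvings. We write $a=\theta/s$, so that $a\ge1/K$.

Generic constants $c,C>0$ depend only on $p,q,\bar u,\gamma,K$ and the bounds in Assumption 3.1. For the flow they may also depend on the gains. The threshold $\theta_0$ has the same dependence. It is decreased finitely many times below, and it is small enough that $s,\theta\le1$.

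### 3.2. Outline of proof

At the continuous level, the violation decays exponentially along every selection in (2.5). It can therefore be treated as an integrable perturbation.

The discrete level is harder. An ignored constraint can be overshot by an amount of order $s$, and the multipliers jump when it enters the working set. The key observation is that the inclusion

$$P_k\subset W_{k+1}\tag{3.2}$$

makes $z_k$ feasible for the next problem (2.1). Both the jump of the multipliers and the overshoot are then bounded by a drop in $\|\xi\|^2_M$. This leads to the Lyapunov function

$$\mathcal E_k=\mathcal E_k^{(1)}+\frac\rho s\,\mathcal E_k^{(2)},\qquad
\begin{aligned}\mathcal E^{(1)}_k&=J(x_k)+\lambda_k\cdot g(x_k)+\mu_k\cdot h^+(x_k)+\kappa\|\xi_k\|^2_{M(x_k)},\\ \mathcal E_k^{(2)}&=u(x_k)^2,\end{aligned}\tag{3.3}$$

with constants $\kappa$ and $\rho$ chosen below.

Several ingredients have precedents. The decrease of a projected residual under retention underlies the Lawson–Hanson algorithm [12]. Di Pillo and Grippo [5] added a squared Lagrangian gradient to the Lagrangian. For linear equality constraints, Guo and Zou [11] estimate an objective part and a squared infeasibility separately, and absorb the variation of the metric into the dissipation. We use the same technique for (3.3).

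## 4. Basic estimates and existence of trajectories

Let $x\in\mathcal X$ and $A,B\subset I_{\varepsilon_0}(x)$. Comparing with $z=0$ in (2.1) and using (H2), we obtain

$$\|\xi^A\|+|z^A|\le C,\qquad\|\eta^B\|\le C\max_{i,\;j\in B}\{|g_i|,|h_j|\}.\tag{4.1}$$

**Lemma 4.1.** *If $x_n\to x^\star$ and $\operatorname{res}(x_n,z_n)\to0$, then $x^\star$ is a KKT point and $z_n$ converges to its unique multiplier $z^\star$.*

*Proof.* For large $n$, we have $x_n\in\mathcal X$, and $\mu_n$ is supported in $I_{\varepsilon_0}(x_n)$. By (H2), $z_n$ is bounded. Each of its cluster points is a multiplier for $x^\star$, and (H2) allows only one. ∎

**Lemma 4.2.** *Condition (Ł) holds at $x^\star$ in each of the following cases.*

1. *The functions $J,g,h$ are analytic near $x^\star$, and $\nabla^2L(x^\star,z^\star)$ is Fredholm. The Fredholm property is automatic in finite dimensions.*
2. *The functions $J,g,h$ are $C^2$. For every $P$ with $\operatorname{supp}\mu^\star\subset P\subset I_0(x^\star)$, the function $L_P=J+\lambda\cdot g+\mu_P\cdot h_P$ of $(x,\lambda,\mu_P)$ has an invertible Hessian at $(x^\star,z^\star)$. In this case $\nu=\frac12$.*

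The proof is in Appendix B. We use (Ł) in the following form.

**Lemma 4.3.** *Assume (Ł) at $x^\star$, and fix $C'>0$. Suppose that $\|x-x^\star\|\le r_\star/2$, $D\ge0$, and*

$$0\le e\le C',\qquad\operatorname{res}(x,z)\le C'\sqrt D,\qquad e\le|L(x,z)-J(x^\star)|+C'D.$$

*Then $e^\nu\le C''\sqrt D$, with $C''$ independent of $x,z,e,D$.*

*Proof.* If $D\le1$ and $C'\sqrt D\le r_\star/2$, then (Ł) gives $e^\nu\le C_\star C'\sqrt D+(C'D)^\nu$, and $D^\nu\le\sqrt D$. Otherwise $D$ is bounded below by a positive constant, while $e\le C'$. ∎

**Lemma 4.4.** *Every trajectory satisfies $u(x(t))\le u_0e^{-\alpha_Ct}$.*

*Proof.* By (2.2) and (2.3), $g_i'=-\alpha_Cg_i$ almost everywhere. If $h_j>0$, then $j$ belongs to every admissible set, so $h_j'\le-\alpha_Ch_j$. Hence $(h_j^+)'\le-\alpha_Ch_j^+$ almost everywhere. ∎

**Theorem 4.5 (Existence).** *From every initial point there is a trajectory defined on $[0,\infty)$.*

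The proof needs no compactness in $V$ and is given in Appendix A.

## 5. Convergence at the continuous level

**Theorem 5.1 (Convergence of the flow).** *Along every trajectory on $[0,\infty)$, the value $J(x(t))$ converges and every cluster point is a KKT point. If (Ł) holds at a cluster point $x^\star$, then the trajectory has finite length and converges to $x^\star$. The rate is exponential if $\nu=\frac12$, and $O(t^{-(1-\nu)/(2\nu-1)})$ otherwise.*

*Proof.* Let $v(t)=u_0e^{-\alpha_Ct}$. At almost every time, write $x'=\sum_A\omega_AF_A$ as in (2.5), and put $N^2=\sum_A\omega_A\|\xi^A\|^2$. By (2.2),

$$\langle\nabla J,\xi^A\rangle=\langle\nabla L(x,z^A),\xi^A\rangle=\|\xi^A\|_M^2.$$

By (4.1) and Lemma 4.4, $\|\eta^A\|\le Cv$. Therefore $J'\le-cN^2+Cv$. For a large constant $C_v$, the function $\mathcal E=J(x)+C_vv$ satisfies

$$D:=-\mathcal E'\ge c(N^2+v).$$

Choose $A$ with $\omega_A>0$ and $\|\xi^A\|\le N$. Since $v\le\sqrt{\bar uv}$, we have

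$$\|x'\|+\operatorname{res}(x,z^A)\le C\sqrt D,\qquad|\mathcal E-L(x,z^A)|\le CD.\tag{5.1}$$

The function $\mathcal E$ is nonincreasing and bounded below. Hence $J(x(t))$ converges and $\int_0^\infty D\,dt<\infty$.

Suppose that a cluster point $x^\star$ is not a KKT point. By Lemma 4.1 and (5.1), $D$ is bounded below by a positive constant while $x(t)$ lies in some ball around $x^\star$. The speed is bounded, so the trajectory spends infinite time in this ball. This contradicts the integrability of $D$.

Now assume (Ł) at $x^\star$, and let $e=\mathcal E-J(x^\star)$, which decreases to zero. If $e$ vanishes at some time, the trajectory is constant afterwards. Otherwise, Lemma 4.3 and (5.1) show that, while $\|x-x^\star\|\le r_\star/2$,

$$-(e^{1-\nu})'=(1-\nu)e^{-\nu}D\ge c'\|x'\|,\qquad e'\le-c'e^{2\nu}$$

for some $c'>0$. Choose $t_0$ with $\|x(t_0)-x^\star\|+e(t_0)^{1-\nu}/c'<r_\star/2$. The first inequality shows that the trajectory never leaves the ball after $t_0$. It also bounds the length after any time $t\ge t_0$ by $e(t)^{1-\nu}/c'$. Integrating the second inequality gives the rates. ∎

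**Remark 5.1.** This proof uses only the two-sided bounds on $M$. It therefore also applies to metrics that vary arbitrarily in time within these bounds.

## 6. Convergence at the discrete level

We drop the index $k$ and mark quantities at step $k+1$ by a hat. Thus $\hat x=x_{k+1}$, $\hat u=u(\hat x)$ and $\hat M=M(\hat x)$. Put $\Delta=\hat x-x$ and

$$b=\max_{j\in P}h_j^-(x),\qquad b'=\max_{j\in P}h_j^-(\hat x),\qquad d=\max_{j:\,h_j(x)<0<h_j(\hat x)}\langle\nabla h_j(x),\xi\rangle^-.$$

Here $b$ is the slack of the binding constraints, and $d$ measures the overshoot. The dissipation is

$$D=\|\xi\|^2+a^2(u^2+b^2)+a\,\mu\cdot h^-(x).$$

Suppose that $x\in\mathcal X$ and $W\subset I_{\varepsilon_0}(x)$. Then (3.1) and (4.1) give

$$\|\Delta\|\le C\big(s\|\xi\|+\theta(u+b)\big)\le C\min\{\theta,\,s\sqrt D\},\qquad\operatorname{res}(x,z)\le C\sqrt D.\tag{6.1}$$

Moreover, (2.2) and (2.3) give

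$$\langle\nabla g_i,\Delta\rangle=-\theta_kg_i,\qquad\langle\nabla h_j,\Delta\rangle=-\theta_kh_j\ \ (j\in P),\qquad\langle\nabla h_j,\Delta\rangle\le-\theta_kh_j\ \ (j\in I_0(x)).\tag{6.2}$$

### 6.1. Feasibility and retention

**Lemma 6.1.** *Use rule (R), or rule (T) with $0\le\varepsilon\le\varepsilon_0$. Then $x_k\in\mathcal X$ and $W_k\subset I_{\varepsilon_0}(x_k)$ for all $k$. Each step satisfies*

$$\hat u\le\max\{(1-\gamma\theta)u,\;C\theta(u+b)+sd\}+C\|\Delta\|^2,\qquad b'\le(1-\gamma\theta)b+C\|\Delta\|^2.\tag{6.3}$$

*Let $k_0\ge0$ be the least integer with $(1-\gamma\theta/2)^{k_0}u_0\le s$. There is a constant $C_0$ such that rule (T) with $\varepsilon\ge C_0s^2/\theta$ satisfies (3.2) and $u(x_k)\le C(s+\theta\varepsilon)$ for all $k\ge k_0$.*

*Proof.* Suppose that the first assertion holds at step $k$. Each constraint at $\hat x$ differs from its linearization at $x$ by at most $C\|\Delta\|^2$. For the equalities and for $j\in P\cup I_0(x)$, the linearization is controlled by (6.2). If $h_j(x)<0<h_j(\hat x)$, then

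$$h_j(\hat x)\le\langle\nabla h_j,\Delta\rangle+C\|\Delta\|^2\le sd+C\theta(u+b)+C\|\Delta\|^2.$$

This proves (6.3).

We have $d\le C$. For small $\theta_0$ we also have $C\|\Delta\|^2\le\frac12\gamma\theta u+C(s^2+\theta^2b^2)$. Hence

$$\hat u\le\max\Big\{\big(1-\tfrac12\gamma\theta\big)u+C(s^2+\theta^2b^2),\ \tfrac12u+C(s+\theta b)\Big\}.$$

Let $\bar b=\varepsilon$ for rule (T) and $\bar b=\varepsilon_0$ for rule (R), so that $b\le\bar b$. Since $s^2+\theta^2\bar b^2\le C\theta(s+\theta\bar b)$, induction gives

$$u(x_k)\le\big(1-\tfrac12\gamma\theta\big)^ku_0+C(s+\theta\bar b)\le\bar u.$$

Under rule (R), we have $b_0=0$ and $\hat b\le b'\le(1-\gamma\theta)b+C\theta^2$. Thus $b'\le C\theta\le\varepsilon_0$ at every step, and $\hat W\subset I_{\varepsilon_0}(\hat x)$. This inclusion is immediate under rule (T), so the induction closes.

Finally, under rule (T) and for $k\ge k_0$, we have $u+\|\Delta\|\le C(s+\theta\varepsilon)$. By (6.3),

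$$b'\le(1-\gamma\theta)\varepsilon+C(s^2+\theta^2\varepsilon^2)\le\varepsilon$$

if $C_0$ is large and $\theta_0$ is small. This is (3.2). ∎

### 6.2. Lyapunov analysis

In Lemmas 6.2–6.4 we consider a step at which (3.2) holds. Define

$$\xi'=\hat M^{-1}\nabla L(\hat x,z),\qquad G=\|\xi'-\hat\xi\|^2_{\hat M}.$$

**Lemma 6.2 (Change of multipliers).** *We have*

$$\|\hat\xi\|_{\hat M}^2\le\|\xi\|_M^2-G+C\big(\|\xi\|\,\|\Delta\|+\|\Delta\|^2\big),\tag{6.4}$$

$$|\hat z-z|\le C\sqrt G,\qquad d\le C\big(\sqrt G+\|\Delta\|\big).\tag{6.5}$$

*Proof.* The vector $\hat\xi$ has the least $\hat M$-norm in the convex set $\{\hat M^{-1}\nabla L(\hat x,\zeta):\zeta\in Z_{\hat W}\}$. By (3.2), this set contains $\xi'$. Hence

$$\|\hat\xi\|^2_{\hat M}+G\le\|\xi'\|^2_{\hat M}.\tag{6.6}$$

By (H1) and (4.1), $\|\xi'-\xi\|+\|\hat M-M\|\le C\|\Delta\|$ and $\|\xi\|\le C$. Together with (6.6), these bounds give (6.4).

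Both $\mu$ and $\hat\mu$ are supported in $\hat W$, so (H2) gives the first bound in (6.5). If $h_j(\hat x)>0$, then $j\in\hat W$ and $\langle\nabla h_j(\hat x),\hat\xi\rangle\ge0$. Therefore

$$-\langle\nabla h_j(x),\xi\rangle\le C\|\hat\xi-\xi\|+C\|\Delta\|\le C\big(\sqrt G+\|\Delta\|\big).\qquad∎$$

**Lemma 6.3 (Estimate for $\mathcal E^{(1)}$).** *There are constants $\kappa\in(0,1]$ and $c_1,C_1>0$ such that*

$$\hat{\mathcal E}^{(1)}-\mathcal E^{(1)}\le-c_1s\|\xi\|^2-\gamma\theta\,\mu\cdot h^-(x)-\frac\kappa2G+C_1a\theta(u^2+b^2)+C_1\hat u^2.$$

*Proof.* Let $\tilde L(x,z)=J(x)+\lambda\cdot g(x)+\mu\cdot h^+(x)$. The identity $M\xi=\nabla L(x,z)$ and (6.2) give

$$\langle\nabla J,\Delta\rangle=\langle M\xi,\Delta\rangle+\theta_k(\lambda\cdot g+\mu\cdot h).$$

By (6.2) again,

$$\lambda\cdot g(\hat x)+\mu\cdot h^+(\hat x)\le(1-\theta_k)(\lambda\cdot g+\mu\cdot h^+)+C\|\Delta\|^2.$$

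Since $h-h^+=-h^-$ and $\|\eta\|\le C(u+b)$, these two relations yield

$$\tilde L(\hat x,z)-\tilde L(x,z)\le-\gamma s\|\xi\|_M^2-\gamma\theta\,\mu\cdot h^-+C\theta\|\xi\|(u+b)+C\|\Delta\|^2.$$

Next, (6.5) gives $\tilde L(\hat x,\hat z)-\tilde L(\hat x,z)\le C\sqrt G\,\hat u$. Add these two inequalities and $\kappa$ times (6.4), and use (6.1). For any $\kappa\in(0,1]$, we get

$$\begin{aligned}\hat{\mathcal E}^{(1)}-\mathcal E^{(1)}\le{}&-\gamma s\|\xi\|_M^2-\gamma\theta\,\mu\cdot h^--\kappa G+C\sqrt G\,\hat u\\&+C(\kappa+s)s\|\xi\|^2+C\theta\|\xi\|(u+b)+C\theta^2(u+b)^2,\end{aligned}$$

where $C$ is independent of $\kappa$. Fix $\kappa$, and decrease $\theta_0$, so that the first term on the second line is at most $\frac14\gamma s\|\xi\|_M^2$. Young's inequality gives

$$C\theta\|\xi\|(u+b)\le\tfrac14\gamma s\|\xi\|^2_M+Ca\theta(u^2+b^2),\qquad C\sqrt G\,\hat u\le\tfrac\kappa2G+C\hat u^2.$$

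Since $\theta^2\le a\theta$, the claim follows. ∎

**Lemma 6.4 (Estimate for $\mathcal E^{(2)}$).** *There is a constant $C_2$ such that*

$$\hat u^2\le\big(1-\tfrac12\gamma\theta\big)u^2+C_2\big(\theta^2b^2+s^2G+\theta s^2\|\xi\|^2\big).$$

*Proof.* Let $Y$ be the maximum in (6.3). For small $\theta_0$,

$$Y^2\le(1-\gamma\theta)^2u^2+C(\theta^2b^2+s^2d^2).$$

Young's inequality gives $\hat u^2\le(1+\gamma\theta)Y^2+C\|\Delta\|^4/\theta$. Now use (6.5), $\|\Delta\|\le C\theta$ and $s^2\le C\theta$ to obtain

$$\hat u^2\le(1-\gamma\theta)u^2+C\big(\theta^2b^2+s^2G+\theta\|\Delta\|^2\big).$$

By (6.1), $\theta\|\Delta\|^2\le C(\theta s^2\|\xi\|^2+\theta^3u^2+\theta^3b^2)$. The term in $u^2$ is absorbed for small $\theta_0$. ∎

**Theorem 6.5 (Discrete Lyapunov property).** *Take $\rho=4C_1(K+1)/\gamma$ in (3.3). There are constants $c_3,C_3>0$ such that every step satisfying (3.2) obeys*

$$\mathcal E_{k+1}-\mathcal E_k\le-c_3sD_k+C_3sa^2b_k^2.\tag{6.7}$$

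*Proof.* Add $\frac\rho s(\hat u^2-u^2)$ to the inequality of Lemma 6.3. Then apply Lemma 6.4, noting that $C_1+\rho/s\le2\rho/s$. Since $1\le Ka$ and $\theta\le1$, the coefficient of $u^2$ is at most

$$-\tfrac12\rho\gamma a+C_1+C_1a\theta\le-\tfrac12\rho\gamma a+C_1(K+1)a=-\tfrac14\rho\gamma a.$$

The other terms contributed by Lemma 6.4 total at most $2\rho C_2(a\theta b^2+sG+\theta s\|\xi\|^2)$. Decrease $\theta_0$ so that $2\rho C_2s\le\kappa/2$ and $2\rho C_2\theta\le c_1/2$. Then

$$\hat{\mathcal E}-\mathcal E\le-\tfrac12c_1s\|\xi\|^2-\gamma\theta\,\mu\cdot h^--\tfrac14\rho\gamma a\,u^2+Ca\theta b^2.$$

Finally, $\theta=sa$ and $a\theta=sa^2\le a$, which gives (6.7). ∎

We say that a sequence *converges exactly* if it has the following two properties.

- **(C1)** We have $\sum_k\operatorname{res}(x_k,z_k)^2<\infty$, the values $J(x_k)$ converge, and every cluster point is a KKT point.
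- **(C2)** If (Ł) holds at a cluster point $x^\star$, then $\sum_k\|x_{k+1}-x_k\|<\infty$ and $x_k\to x^\star$. The rate is linear if $\nu=\frac12$, and $O(k^{-(1-\nu)/(2\nu-1)})$ otherwise.

Property (C1) implies that a residual at most $\delta$ is reached in $O(\delta^{-2})$ steps. The proof of (C2) below is the standard Łojasiewicz argument; see [2].

**Lemma 6.6.** *Let $\Psi_k=\mathcal E_k+\rho'b_k^2/s$ with $\rho'\ge0$. If $\Psi_{k+1}\le\Psi_k-csD_k$ for all large $k$, then the sequence converges exactly.*

*Proof.* By (H1) and (4.1), $\Psi_k\ge-C$. Hence $\sum D_k<\infty$ and $\Psi_k-J(x_k)\to0$. Now (6.1) and Lemma 4.1 give (C1).

For (C2), we allow constants to depend also on $s$, $\theta$, $\rho'$ and $x^\star$. For large $k$, the numbers $e_k=\Psi_k-J(x^\star)$ decrease to zero. If one of them vanishes, the sequence is eventually constant, so assume that they are positive.

Since $\tilde L=L+\mu\cdot h^-$, we have $e_k\le|L(x_k,z_k)-J(x^\star)|+CD_k$. When $\|x_k-x^\star\|\le r_\star/2$, Lemma 4.3 therefore gives $e_k^\nu\le C\sqrt{D_k}$. By concavity and (6.1),

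$$e_k^{1-\nu}-e_{k+1}^{1-\nu}\ge(1-\nu)e_k^{-\nu}csD_k\ge c'\|x_{k+1}-x_k\|,\qquad e_{k+1}\le e_k-c'e_k^{2\nu}.$$

Start from a large index with $\|x_k-x^\star\|+e_k^{1-\nu}/c'<r_\star/2$. By induction, the first inequality keeps all later iterates in the ball. It bounds the length after step $k$ by $e_k^{1-\nu}/c'$. The second inequality gives geometric decay of $e_k$ if $\nu=\frac12$, and $e_k=O(k^{-1/(2\nu-1)})$ otherwise. ∎

### 6.3. The tolerance rule

**Theorem 6.7 (Convergence of the null space algorithm).** *Use rule (T) with steps satisfying (3.1) and with $C_0s^2/\theta\le\varepsilon\le\varepsilon_0$.*

1. *For every $N\ge1$,*
$$\frac1N\sum_{k=k_0}^{k_0+N-1}\operatorname{res}(x_k,z_k)^2\le\frac C{sN}+C(a\varepsilon)^2.$$
2. *There is a constant $c_0>0$ with the following property. If (H3) holds and $a\varepsilon\le c_0\delta_0$, then the sequence converges exactly. Moreover, $W_k=P_k=I_{\delta_0}(x_k)$ for all large $k$, and this set is eventually constant.*

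*Proof.* By Lemma 6.1, inequality (6.7) holds for $k\ge k_0$. The same lemma gives

$$\mathcal E_{k_0}\le C+C(s+\theta\varepsilon)^2/s\le C+Cs(a\varepsilon)^2.$$

Sum (6.7), and use $b_k\le\varepsilon$, $\mathcal E_k\ge-C$ and (6.1). This proves part 1.

For part 2, we distinguish two kinds of steps.

- If $\operatorname{res}(x,z)\le\delta_0$, then $P\subset I_{\delta_0}(x)$, and (H3) gives $\mu_j\ge\delta_0$ on $P$. Thus $D\ge a\delta_0b$ and $a^2b^2\le(a\varepsilon/\delta_0)D$.
- If $\operatorname{res}(x,z)>\delta_0$, then $D\ge c\delta_0^2$ by (6.1). Thus $a^2b^2\le C(a\varepsilon/\delta_0)^2D$.

For small $c_0$, the last term of (6.7) is at most $\frac12c_3sD$ in both cases. Lemma 6.6 then gives exact convergence.

Take also $c_0\le1/K$, so that $\varepsilon\le\delta_0$. Once the residual stays below $\delta_0$, condition (H3) gives $I_{\delta_0}(x_k)\subset P_k\subset W_k\subset I_{\delta_0}(x_k)$. By (3.2), these sets are nondecreasing in $k$, so they are eventually constant. ∎

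**Remark 6.1.** For fixed gains and time step $\tau$, the conditions of part 2 read $C\tau\le\varepsilon\le c\delta_0$. Without (H3), the choice $\varepsilon=C_0s^2/\theta$ makes the limiting residual in part 1 of order $s$.

**Remark 6.2.** In [8], the tolerance of $h_j$ is scaled as $\varepsilon\|\nabla h_j(x_k)\|$. For small $\varepsilon$, this lies between $\sigma\varepsilon$ and $C\varepsilon$ on the working set, and it changes by at most $C\varepsilon\|\Delta\|$ in one step. The last estimate in the proof of Lemma 6.1 absorbs this change when $s/\theta$ and $\varepsilon$ are small enough. Under this additional restriction, Theorem 6.7 holds for the scaled tolerance too.

The next result uses the argument of Lee et al. [13]. Call a KKT point a *strict saddle* if $\nabla^2L$ has a negative direction in the tangent space of the equality and active constraints.

**Corollary 6.8 (Avoidance of saddles).** *In Theorem 6.7(2), let $V=\mathbb R^n$, $s_k=s$ and $\theta_k=\theta$. Let $J,g,h$ be $C^2$ and let $M$ be $C^1$. Then, for almost every initial point, the sequence does not converge to a strict saddle.*

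*Suppose in addition that $\mathcal X$ is bounded and that the reduced Hessian is nonsingular at every KKT point. Then, for almost every initial point, the sequence converges linearly to a strict local minimizer.*

*Proof.* For $P\subset B$, let $\Pi_P(x)$ be the $M$-orthogonal projector onto the null space of the derivative of $(g,h_P)$. Each step applies one of the finitely many $C^1$ maps

$$T_{P,B}(x)=x-s\,\Pi_PM^{-1}\nabla J-\theta\eta^B.$$

At points of $\mathcal X$ with $B\subset I_{\varepsilon_0}(x)$, the Jacobian of $T_{P,B}$ differs from the identity by at most $C\theta<1$. These maps are therefore local diffeomorphisms there. It follows that preimages of null sets under the iteration are null.

If $x_k\to x^\star$, then by Theorem 6.7 the iteration eventually applies only $T=T_{P,P}$, with $P=I_0(x^\star)$. Since $\nabla L(x^\star,z^\star)=0$, the Jacobian of $T$ at $x^\star$ is

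$$\mathrm{Id}-s\,\Pi_PM^{-1}\nabla^2L-\theta(\mathrm{Id}-\Pi_P).$$

It preserves the tangent space. At a strict saddle, it has an eigenvalue greater than one on this space.

By the center-stable manifold theorem [20, Theorem III.7], the points whose $T$-orbits stay in a suitable neighborhood of $x^\star$ lie in a submanifold of positive codimension. For each $P$, countably many such neighborhoods cover the strict saddles with active set $P$. Taking all preimages of these null sets proves the first claim. The second follows from (C2) and Lemma 4.2(2). ∎

### 6.4. The retention rule

**Theorem 6.9 (Convergence without strict complementarity).** *With steps satisfying (3.1), rule (R) converges exactly, and*

$$\sum_{k\ge0}\operatorname{res}(x_k,z_k)^2\le C\,\frac{s+u_0^2}{s^2}.\tag{6.8}$$

*If every $h_j$ is convex, the same conclusions hold for the Euler scheme $W_k=I_0(x_k)$.*

*Proof.* Rule (R) satisfies (3.2) at every step. Since $sa^2\le a$, Theorem 6.5 gives

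$$\hat{\mathcal E}-\mathcal E\le-c_3sD+C_3ab^2.\tag{6.9}$$

By (6.3), Young's inequality and (6.1),

$$\hat b^2\le(b')^2\le(1-\gamma\theta)b^2+C\|\Delta\|^4/\theta\le(1-\gamma\theta)b^2+C\theta s^2D.\tag{6.10}$$

Set $\Psi=\mathcal E+\rho'b^2/s$ with $\rho'=C_3/\gamma$. The terms in $b^2$ cancel, and for small $\theta_0$ we obtain

$$\hat\Psi-\Psi\le-(c_3-C\rho'\theta)sD\le-\tfrac12c_3sD.$$

Lemma 6.6 gives exact convergence. Since $b_0=0$, we have $\Psi_0\le C(1+u_0^2/s)$, and summation gives (6.8).

Suppose that the $h_j$ are convex and that $W_k=I_0(x_k)$. For $j\in P_k$, (6.2) gives $h_j(x_{k+1})\ge(1-\theta_k)h_j(x_k)\ge0$. By induction, rule (R) produces $W_k=I_0(x_k)$ for all $k$. ∎

The same argument applies to constrained gradient descent [14]. For fixed $\alpha>0$, its step is $x_{k+1}=x_k+sv_k$, where $v_k$ minimizes $\frac12\|v\|_M^2+\langle\nabla J(x_k),v\rangle$ subject to

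$$\langle\nabla g_i,v\rangle=-\alpha g_i\ \ (1\le i\le p),\qquad\langle\nabla h_j,v\rangle\le-\alpha h_j\ \ (j\in W_k).\tag{6.11}$$

Let $z_k$ be the multiplier of this subproblem, and define $P_k$ as before. The original method has $M=\mathrm{Id}$ and $W_k=I_0(x_k)$.

**Theorem 6.10 (Constrained gradient descent).** *For every $\alpha>0$ and all sufficiently small constant steps $s$, method (6.11) with rule (R) converges exactly and satisfies (6.8). If every $h_j$ is convex, the same holds with $W_k=I_0(x_k)$.*

*Proof.* Put $\theta=\alpha s$, $\gamma=1$, $K=1/\alpha$, $\xi=-v$ and $\eta=0$. Constants may now depend on $\alpha$. By duality, $M\xi=\nabla L(x,z)$, and $z$ minimizes

$$\tfrac12\|\nabla L(x,\zeta)\|^2_{M^{-1}}-\alpha\,\zeta\cdot(g,h)(x)\qquad\text{over }\zeta\in Z_W.$$

Comparing with $\zeta=0$ and using (H2) gives $\|\xi\|+|z|\le C$. The relations (6.2) are the constraints and complementarity conditions of (6.11). Hence (6.1), Lemma 6.1 and (6.10) remain valid.

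In Lemma 6.2, we still have $\langle\nabla h_j(\hat x),\hat\xi\rangle\ge\alpha h_j(\hat x)>0$ whenever $h_j(\hat x)>0$. So (6.5) and Lemma 6.4 are unchanged. Only (6.6) changes. Testing the optimality of $\hat z$ with $z\in Z_{\hat W}$ gives

$$\|\hat\xi\|^2_{\hat M}+G\le\|\xi'\|^2_{\hat M}+2\alpha(\hat z-z)\cdot(g,h)(\hat x)\le\|\xi'\|^2_{\hat M}+C\sqrt G\,(\hat u+b').$$

In the proof of Lemma 6.3, the term $C\sqrt G\,\hat u$ thus becomes $C\sqrt G(\hat u+b')$. That lemma and (6.7) therefore hold with an additional term $C(b')^2$ on the right.

By (6.10), this term is at most $Cb^2+C\theta s^2D$. Since $a=\alpha$ is fixed, (6.9) follows for small $s$, with different constants. The remaining steps in the proof of Theorem 6.9 use only (6.2), (6.9) and (6.10). ∎

## 7. Examples

In each example, $V=\mathbb R^2$, $M=\mathrm{Id}$, and Assumption 3.1 holds with $\varepsilon_0=\frac13$ and any $\bar u$. Coordinates are written $x=(x^1,x^2)$, and the steps are constant.

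**Example 7.1 (The flow is ill posed in the classical sense).** Let $g=x^1+x^2$, $h_1=x^2$ and $h_2=-1-x^2$. Put $g_*=2\alpha_J/\alpha_C$. Along any solution, $g'=-\alpha_Cg$.

First take $J=2x^2$, which is linear in the second coordinate. Then (2.4) gives

$$h_1'=-\alpha_J-\tfrac12\alpha_Cg\quad(-1<h_1<0),\qquad h_1'=-\alpha_J-\alpha_Ch_1\quad(h_1\ge0).$$

Where $g<-g_*$, the first expression is positive. A nonempty open set of initial points therefore reaches the half-line $\{h_1=0,\ g<-g_*\}$ in finite time. A classical continuation would satisfy $h_1h_1'\le0$ almost everywhere for a short time, so $h_1$ would stay at zero. But the equation then requires $h_1'=-\alpha_J$. Hence no classical continuation exists, whatever the gains.

Now replace $J$ by $-J$. Then $h_1'=\alpha_J-\frac12\alpha_Cg$ for $-1<h_1<0$, and $h_1'=0$ at $h_1=0$. A solution on the half-line $\{h_1=0,\ g>g_*\}$ may stay there, or leave it at any time while $g>g_*$. Thus uniqueness fails as well. Theorem 5.1 covers all of these solutions.

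**Example 7.2 (Nonconvex constraints need a tolerance or retention).** Write $x=(y,w)$. Minimize $J=2y^2-w$ subject to $h_1=w-y^2\le0$, $|y|\le1$ and $w\ge-1$. The origin is a nondegenerate minimizer with multiplier $\mu_1=1$. Use $W_k=I_0(x_k)$ and $4s<\theta<1$, and suppose that $x_k\to0$.

If $h_1(x_k)<0$ near the origin, the step has length at least $s$. Therefore $h_1(x_k)\ge0$ for all large $k$. For these $k$, both (2.6) and (6.11), with $\alpha=\theta/s$, give

$$y_{k+1}-y_k=-\frac{2y_k\,(s-\theta h_1(x_k))}{1+4y_k^2},\qquad h_1(x_{k+1})=(1-\theta)h_1(x_k)-(y_{k+1}-y_k)^2.$$

The second identity implies $(y_{k+1}-y_k)^2\le h_1(x_k)\le C(1-\theta)^k$. Unless $y_k$ is eventually zero, the first identity implies

$$|y_{k+1}-y_k|^{2/k}\to(1-2s)^2>1-\theta,$$

a contradiction. So both methods can converge to the minimizer only by landing exactly on the axis $y=0$, however small the steps are. Convexity cannot be dropped from the last assertions of Theorems 6.9 and 6.10.

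**Example 7.3 (The tolerance can prevent exact convergence).** Let $0<\varepsilon\le\frac13$ and $3s+\theta<1$. On the box $[-1,0]^2$, minimize

$$J=\tfrac12\langle x-x^\star,H(x-x^\star)\rangle,\qquad H=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad x^\star=-\frac\varepsilon2\begin{pmatrix}1\\1\end{pmatrix}.$$

The constants in Assumption 3.1 are uniform in $\varepsilon$, and $x^\star$ is the only KKT point. Suppose that rule (T) gives $x_k\to x^\star$.

For large $k$, the working set consists of the two upper bounds, and $P_k=\{j:\partial_jJ(x_k)<0\}$. Any coordinate in $P_k$ moves by approximately $\theta\varepsilon/2$. Hence $P_k$ is eventually empty. From then on the method is gradient descent, with

$$0\le\nabla J(x_k)=\beta_1(1-3s)^k(1,1)+\beta_2(1-s)^k(1,-1)$$

componentwise. This forces $\beta_2=0$, so the iterates have landed on the diagonal.

The iteration has finitely many affine pieces, and each is invertible because $3s+\theta<1$. The initial points that reach the diagonal therefore form a null set. For almost every start, the iterates do not converge to $x^\star$, and the residual does not tend to zero. Thus the tolerance term in Theorem 6.7(1) cannot be removed. Rule (R) converges linearly on this problem for small steps.

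## 8. Conclusion

The null space flow with inequality constraints must be understood as a differential inclusion. In that sense it has global trajectories, and all of their cluster points are KKT points. For the discrete methods, convergence rests on keeping the binding constraints in the next working set. A suitable tolerance achieves this, convexity of the constraints makes it automatic, and rule (R) enforces it directly.

Our analysis requires linearly independent constraints, updates in a linear space, and a restoration parameter $\theta$ below a problem-dependent threshold. It does not cover nearly full Gauss–Newton steps or updates on manifolds of shapes.

## Appendix A. Proof of Theorem 4.5

Choose a closed ball $U\subset\mathcal X$ around $x_0$ on which $I_0(x)\subset I_0(x_0)\subset I_{\varepsilon_0}(x)$. Let $A\subset I_0(x_0)$. On $U$, the multiplier $z^A(x)$ minimizes, over a fixed cone, a uniformly strongly convex quadratic whose coefficients are Lipschitz in $x$. Adding the optimality inequalities at two points shows that $z^A$ is Lipschitz. Hence all the fields $F_A$ are bounded and Lipschitz on $U$.

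Choose $T>0$ so that every curve from $x_0$ with speed at most $\max_A\sup_U\|F_A\|$ stays in $U$ on $[0,T]$. Let $x_n$ be the Euler polygon for (2.4) with step $T/n$, and let $y_n(t)$ be its last node at time $t$. Put $\omega_{n,A}(t)=1$ if $A=I_0(y_n(t))$, and $\omega_{n,A}(t)=0$ otherwise.

Along a subsequence, $\omega_{n,A}\rightharpoonup\omega_A$ weakly-$*$ in $L^\infty(0,T)$ for every $A$. The limits are nonnegative and sum to one. By Picard iteration, the equation

$$x'=\sum_A\omega_A(t)F_A(x),\qquad x(0)=x_0,$$

has a solution on $[0,T]$. The continuous function $F_A(x(\cdot))$ is a uniform limit of step functions. Therefore

$$\sup_{t\le T}\Big\|\int_0^t(\omega_{n,A}-\omega_A)F_A(x(r))\,dr\Big\|\to0.$$

It follows that $\|x_n(t)-x(t)\|\le o(1)+C\int_0^t\|x_n-x\|\,dr$, uniformly in $t$. Gronwall's inequality shows that $x_n$ and $y_n$ converge uniformly to $x$.

The set of times at which $A$ is not admissible at $x(t)$ is relatively open. On each compact subset of it, $\omega_{n,A}=0$ for large $n$. Hence $\omega_A=0$ almost everywhere on this set, and $x$ is a trajectory.

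By Lemma 4.4 and (4.1), every trajectory satisfies $u\le\bar u/2$ and has bounded speed. At a finite endpoint it therefore has a limit, from which the construction can be restarted. A maximal trajectory is thus defined on $[0,\infty)$. ∎

## Appendix B. Proof of Lemma 4.2

Suppose that $\|x-x^\star\|+\operatorname{res}(x,z)$ is small. By Lemma 4.1, $z$ is close to $z^\star$. The set $P=\operatorname{supp}\mu$ then satisfies $\operatorname{supp}\mu^\star\subset P\subset I_0(x^\star)$. So $(x^\star,z^\star)$ is a critical point of $L_P$ with value $J(x^\star)$. The full gradient of $L_P$ at $(x,z)$ is $(\nabla L,g,h_P)$, and its norm is at most $C\operatorname{res}(x,z)$.

In case 1, we use the Łojasiewicz–Simon inequality [4]. It states that an analytic function $f$ on a Hilbert space, whose Hessian at a critical point $w^\star$ is Fredholm, satisfies $|f(w)-f(w^\star)|^\nu\le C\|\nabla f(w)\|$ near $w^\star$ for some $\nu\in[\frac12,1)$. The Hessian of $L_P$ is a finite-rank perturbation of $\nabla^2L\oplus0$, so it is Fredholm. We take the largest exponent among the finitely many sets $P$.

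In case 2, let $r$ be the distance from $(x,z)$ to $(x^\star,z^\star)$. Taylor's formula gives $|L_P-J(x^\star)|\le Cr^2$. By invertibility of the Hessian, the full gradient of $L_P$ has norm at least $cr$. This is (Ł) with $\nu=\frac12$. ∎
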